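\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{Cone}{Conjecture C1}
\newtheorem*{Ctwo}{Conjecture C2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\dmc}{\dim_{\mathrm{mc}}}

\title[Macroscopic dimension and winding numbers]
{Gromov's macroscopic dimension conjecture\\ and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that the universal covering of Bolotov's
$4$--manifold has macroscopic dimension $3$. The lower bound comes from
computing the parity of one winding number in two ways. It needs no
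Steenrod squares, characteristic classes or framings.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{G2} measures the large scale dimension of a space as follows.

\begin{defn}
The \emph{macroscopic dimension} $\dmc V$ of a metric space $V$ is the least
$k$ such that some proper continuous map from $V$ to a $k$--dimensional
polyhedron has fibres of uniformly bounded diameter.
\end{defn}

Let $M$ be a closed Riemannian $n$--manifold with torsion-free fundamental
group, and give its universal covering $\wt M$ the lifted metric. Two
questions of Gromov were formulated in \cite{B2} as conjectures.

\begin{Cone}
The number $\dmc\wt M$ is never equal to $n-1$.
\end{Cone}

\begin{Ctwo}
If a classifying map $M\to B\pi_1(M)$ can be deformed into the
$(n-1)$--skeleton, then it can be deformed into the $(n-2)$--skeleton.
\end{Ctwo}

Bolotov proved C1 for $n=3$ \cite{B1}. He then disproved both conjectures
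with a circle bundle $M$ over $S^2\times S^1\,\#\,T^3$ for which
$\dmc\wt M=3$ \cite{B2}. His proof detects a map $M\to S^3$ by the Thom
isomorphism and the Steenrod square $\mathrm{Sq}^2$, and carries this
information to $\wt M$ by framed cobordism. Kumar and Sen
\cite[Theorem~B]{KS} developed the method into an Urysohn width estimate for
circle bundles over $\mathrm{Pin}^-$ manifolds. Dranishnikov
\cite[Lemma~4.2]{D} proves the underlying homotopy statement for principal
circle bundles over closed spin manifolds. These results hold in all
dimensions, and they also rest on $\mathrm{Sq}^2$ and Wu's formula.

In this note we prove Bolotov's theorem without these tools. If $\dmc\wt M$
were at most $2$, a certain map $\wt M\to\R^3$, constant on the circle fibres,
could be moved a bounded distance to a map $g$ that misses the origin. We look
at the curve on which the coordinatewise maximum of $g(x)$ and $g(-x)$ takes
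a given small value, where $-x$ is the point opposite to $x$ in its fibre.
Along this curve $g(x)-g(-x)$ winds around the diagonal of $\R^3$. The winding
number is even because $-x$ can be rotated back to $x$, and it is odd by
symmetry.

The example is Bolotov's, and the reduction to $g$ (Lemma~\ref{lem}) is a
form of Gromov's fibre contraction lemma \cite{G1}; compare
\cite[Lemma~2.1]{KS} and \cite[Proposition~2.4]{D}. Comparing $g(x)$ with
$g(-x)$ is the device of the Borsuk--Ulam theorem \cite{Bo}. The principle
that Hopf invariants can be read from the symmetry of a square is also known;
see \cite{CR}. The new step is the count in Theorem~\ref{thm}.

\subsection*{Surfaces and winding numbers}

Put $I=[0,1]$. Let $X$ be a $4$--manifold without boundary and
$F\colon X\times I\to\R^3$ a proper smooth map. By Sard's theorem, for almost
every $y$ the set $F^{-1}(y)$ is a compact surface whose boundary is its
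intersection with $X\times\{0,1\}$ \cite{M}. Surfaces and curves may be empty
or disconnected.

Let $\ell\subset\R^3$ be the line spanned by $(1,1,1)$. For a closed curve
$\Gamma$ and a map $v\colon\Gamma\to\R^3\setminus\ell$, let
$w(v,\Gamma)\in\Z_2$ be the sum, modulo $2$, of the winding numbers of the
components around $\ell$. We use three classical facts.

\begin{enumerate}
\item[(a)] If $S$ is a compact surface and
$v\colon S\to\R^3\setminus\ell$ is continuous, then $w(v,\partial S)=0$.
\item[(b)] A free involution of a compact surface $S$ has an even number of
invariant boundary circles.
\item[(c)] If $x\mapsto -x$ is a free involution of a circle $C$, and
$v\colon C\to\R^3\setminus\ell$ satisfies $v(-x)=-v(x)$, then $w(v,C)=1$.
\end{enumerate}

Facts (a) and (b) hold because the boundary of a compact surface is
null-homologous modulo $2$. For (b), apply this to the quotient surface $S'$.
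The monodromy $H_1(S';\Z_2)\to\Z_2$ of the double covering $S\to S'$ is
nonzero on a boundary circle exactly when its preimage is connected. In (c),
the angle of $v$ around $\ell$ changes by the same odd multiple of $\pi$
along each of two opposite half-circles.

\section{The example and a map to $\R^3$}

Let $N=S^2\times S^1\,\#\,T^3$. Bolotov's manifold is the total space of the
principal circle bundle $p\colon M\to N$ that is the Hopf bundle times $S^1$
over the first summand and is trivial over the second. Let $K=S^1\vee T^3$,
with the length metric given by a circle and the flat torus $\R^3/\Z^3$.
Pinching the connecting sphere and projecting $S^2\times S^1$ to $S^1$ gives a
map $c\colon N\to K$. It is an isomorphism on $\pi_1$, and we take it to be a
diffeomorphism over the complement of the wedge point in $T^3$.

\begin{enumerate}
\item[(A)] A fibre of $p$ contracts in $p^{-1}(S^2\times\mathrm{pt})=S^3$.
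Hence $\pi_1(M)=\pi_1(N)=\Z*\Z^3$, which is torsion-free, and $p$ lifts to a
principal circle bundle $\tilde p\colon\wt M\to\wt N$.

\item[(B)] The lift $\tilde c\tilde p\colon\wt M\to\wt K$ is continuous and
equivariant, so it is a quasi-isometry by the \v Svarc--Milnor lemma
\cite[I.8.19]{BH}. In particular it is proper and has uniformly bounded
fibres. Thus $\dmc\wt M\le3$.
\end{enumerate}

The space $\wt K$ consists of a copy of $\R^3$ with a branch attached at each
point $q$ of a lattice, which we place at $\Z^3+(\frac12,\frac12,\frac12)$.
Define $\psi\colon\wt K\to\R^3$ to be the identity on this copy, and put
\[
\psi(z)=q+d(z,q)\,\frac{q}{|q|}\qquad\text{for $z$ in the branch at $q$.}
\]
Then $\psi$ is $1$--Lipschitz and $|\psi(z)|=d(z,0)$. So
$\psi\tilde c\colon\wt N\to\R^3$ is proper, and it is a diffeomorphism over
the ball $|y|<\frac12$. Approximate it within $\frac18$ by a smooth map
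$\phi$, making no change where $|\psi\tilde c|\le\frac14$. The map
$f=\phi\tilde p\colon\wt M\to\R^3$ has the following properties.

\begin{enumerate}
\item[(C)] It is smooth, proper and constant on the circle fibres, and
$f^{-1}(y)$ is a single fibre whenever $|y|<\frac18$.
\item[(D)] There is a constant $L$ with $|f(x)-f(x')|\le L\,d(x,x')+L$ for
all $x,x'$.
\end{enumerate}

\begin{thm}\label{thm}
Every smooth map $g\colon\wt M\to\R^3$ with $\sup|g-f|<\infty$ is surjective.
\end{thm}

\begin{proof}
Suppose not. After a translation, $g$ misses $0$. Being at bounded distance
from $f$, the map $g$ is proper, so its image is closed. Hence $|g|>2\delta$
for some $\delta\in(0,\frac18)$.

For $a,b\in\R^3$, let $\max(a,b)$ be the coordinatewise maximum. Smooth it to
the symmetric map $\mu(a,b)$ with coordinates
$\frac12\bigl(a_j+b_j+\sqrt{(a_j-b_j)^2+\delta^2}\bigr)$, so that
$|\mu-\max|<\delta$. Using the circle action, define three maps
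$\wt M\times I\to\R^3$ by
\begin{align*}
v(x,t)&=g(x)-g(e^{\pi it}x),\\
G(x,t)&=\mu\bigl(g(x),\,g(e^{\pi it}x)\bigr),\\
H(x,t)&=(1-t)f(x)+t\,G(x,1).
\end{align*}
Since $f(e^{\pi it}x)=f(x)$, both $G$ and $H$ stay within bounded distance of
$f(x)$, so they are proper. Choose $y$ with $|y|<\delta$ that is a regular
value of $G$, of $H$, and of their restrictions to the boundary. Consider the
closed curve
\[
\Gamma=\{(x,1): G(x,1)=y\}.
\]

\emph{The winding number is even.} If $a-b\in\ell$, then $\max(a,b)$ equals
$a$ or $b$. So $v(x,t)\in\ell$ implies $|G(x,t)|>\delta$. Therefore $v$ maps
the compact surface $G^{-1}(y)$ into $\R^3\setminus\ell$. As $v(x,0)=0$, this
surface does not meet $t=0$, and its boundary is $\Gamma$. By (a),
$w(v,\Gamma)=0$.

\emph{The winding number is odd.} Write $-x=e^{\pi i}x$. Since $\mu$ is
symmetric, $H(-x,t)=H(x,t)$, so $(x,t)\mapsto(-x,t)$ is a free involution of
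the compact surface $H^{-1}(y)$. The boundary of this surface consists of
$\Gamma$ and the single invariant circle $f^{-1}(y)\times\{0\}$. By (b),
$\Gamma$ has an odd number of invariant components. We have
$v(-x,1)=-v(x,1)$, so each of them contributes $1$ to $w(v,\Gamma)$ by (c).
The other components are exchanged in pairs, and the two members of a pair
contribute equally. Thus $w(v,\Gamma)=1$, a contradiction.
\end{proof}

\section{The main theorem}

\begin{lem}\label{lem}
Let $X$ be a connected Riemannian manifold with $\dmc X<n$, and let
$f\colon X\to\R^n$ satisfy the inequality in \textup{(D)}. Then there is a
smooth map $g\colon X\to\R^n$ with $\sup|g-f|<\infty$ that is not surjective.
\end{lem}

\begin{proof}
Let $h\colon X\to P$ be a proper map to a polyhedron of dimension less than
$n$, with fibres of diameter at most $\varepsilon$. Since $h$ is closed, each
$z\in P$ has an open neighbourhood whose preimage lies in the
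$1$--neighbourhood of $h^{-1}(z)$. As $\dim P<n$, this cover of $P$ has an
open refinement of multiplicity at most $n$. Pulling it back and taking a
countable subcover, we cover $X$ by nonempty open sets $U_j$ of diameter at
most $\varepsilon+2$, with multiplicity at most $n$.

Choose points $x_j\in U_j$ and a subordinate smooth partition of unity
$\rho_j$, and put
\[
g(x)=\sum_j\rho_j(x)f(x_j).
\]
Then $|g-f|\le L(\varepsilon+3)$. Each value of $g$ lies in the convex hull
of at most $n$ of the points $f(x_j)$. There are countably many such hulls,
and each has measure zero in $\R^n$.
\end{proof}

\begin{mainthm}[Bolotov]
$\dmc\wt M=3$.
\end{mainthm}

\begin{proof}
We have $\dmc\wt M\le3$ by (B). If $\dmc\wt M<3$, then (D) and
Lemma~\ref{lem} give a map $g$ that contradicts Theorem~\ref{thm}.
\end{proof}

\begin{cor}
Conjectures \textup{C1} and \textup{C2} both fail for $M$.
\end{cor}

\begin{proof}
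For C1 this is the Main Theorem. The classifying map $cp$ takes values in the
$3$--dimensional complex $K=B\pi_1(M)$. If it could be deformed into the
$2$--skeleton, the argument of (B) would give $\dmc\wt M\le2$.
\end{proof}

\begin{rem}
It is stated without proof in \cite{B2} that the universal covering
$\wt M\times\R^k$ of $M\times T^k$ has macroscopic dimension $n=k+3$. The
count in Theorem~\ref{thm} uses the target $\R^3$. For completeness we prove
this statement by a different parity argument, essentially the one behind
Pontryagin's computation of the first stable homotopy group of spheres
\cite{P}. It is not needed for the Main Theorem.

The upper bound follows from (B). If the lower bound fails, Lemma~\ref{lem}
and a translation give a smooth map $g$ that is at bounded distance from
$F=f\times\mathrm{id}\colon\wt M\times\R^k\to\R^n$ and misses a neighbourhood
of $0$. Let $H$ be the linear homotopy from $F$ to $g$, reparametrized to be
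stationary near $t=0$. For generic small $y$, the compact surface $H^{-1}(y)$
has a single fibre $C$ as its boundary. Let $\Sigma$ be the component
containing $C$.

The closed orientable $3$--manifold $N$ is parallelizable \cite{MS}, so
$\wt M\times\R^k\times I$ has a circle-invariant frame. In this frame $dH$ is
an $n\times(n+2)$ matrix of rank $n$ along $\Sigma$, and it is constant along
$C$. Its kernel $T\Sigma$ therefore descends to a plane bundle $\xi$ on the
closed surface $\Sigma/C$, with $\xi\oplus\R^n$ trivial. Hence $\xi$ and
$\Sigma$ are orientable, and the Euler number of $\xi$ is even, since it
reduces modulo $2$ to $w_2(\xi)=0$ \cite{MS}. But the inward normal
$\partial/\partial t$ is also constant along $C$. By the Poincar\'e--Hopf
theorem the Euler number is therefore
$\chi(\Sigma)=1-2\operatorname{genus}(\Sigma)$, which is odd.
\end{rem}

\end{document}
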